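\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand\codim{\operatorname{codim}}
\newcommand\pd{\operatorname{pd}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand{\yy}{\underline y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dubreil's theorem for all syzygies]
{Dubreil's theorem for all syzygies and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schenzel's form of Dubreil's bound is extended from the generators of
an ideal to all syzygies of a graded module. The extension yields
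linear inequalities between the Betti numbers of a module annihilated
by a form of degree $a$. Up to a multiple, these inequalities
characterize the Betti sequences that occur, for every form, every
codimension at least two and every depth. They are also asymptotically
complete for ideals. In projective dimension three we list all Betti
sequences of ideals of a given initial degree.
\end{abstract}
\subjclass{Primary 13 D 02; Secondary 13 C 40, 14 M 05}

\maketitle

\section{Introduction}

Consider a homogeneous ideal $I$ of codimension at least two in
$R = K[x_1,\ldots,x_r]$, $K$ an infinite field, for instance the ideal
of a projective scheme. Let
$$
0 \to F_p \to \ldots \to F_1 \to F_0 \to R/I \to 0
$$
be the minimal free resolution and $\rho_i$ the rank of
$F_i \to F_{i-1}$. The module $F_i$ has rank $\rho_i+\rho_{i+1}$. So
the $\rho_i$ carry the same information as the Betti numbers, and $I$
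has $\mu(I) = \rho_2+1$ minimal generators. We ask which restrictions
the least degree $a = a(I)$ of a non-zero form in $I$ puts on these
numbers.

For $p=2$ the answer is P.~Dubreil's inequality $\mu(I) \leq a+1$, see
\cite{Du} and \cite{DGM}. Versions with a cohomological correction
were found by J.~Migliore \cite{Mi} for subschemes of $\mathbb P^3$, and
by H.~Martin and J.~Migliore \cite{MM} for equidimensional locally
Cohen-Macaulay schemes. For an arbitrary $I$, P.~Schenzel
\cite[Theorem 4.1]{Sc} proved
\begin{equation} \label{eq:S}
\mu(I) \leq a+1+\mu(H_1(\yy;R/I)),
\end{equation}
where $\yy$ consists of $r-2$ general linear forms. He then estimated
the last term by the Koszul homology of the local cohomology of $R/I$.

We show first that \eqref{eq:S} is one case of a bound for every
syzygy of every module $M$ of codimension at least two that is
annihilated by a form $f$ of degree $a$, see \ref{2.2}. Moreover the
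Koszul homology can be eliminated. What remains are the inequalities
\begin{equation} \label{eq:D}
\rho_i+\rho_{i+2}+\ldots+\rho_j \; \leq \;
a\,(\rho_{i-1}+\rho_{i+1}+\ldots+\rho_{j+1})
\end{equation}
for $1 \leq i \leq j \leq p$ with $j-i$ even, where
$\rho_0=\rho_{p+1}=0$. They are strict if $i \geq 3$ or $j \leq p-2$.
The case $i=j=2$ says that
$$
\mu(I) \leq a+1+a\rho_3 .
$$

The main result is the converse, see \ref{4.1}. Every positive rational
sequence satisfying these conditions is, up to a multiple, the sequence
of ranks of a module annihilated by $f$. The form $f$ and the
codimension $c$, $2 \leq c \leq p$, may be prescribed, and the
characteristic is arbitrary. Thus no linear inequality can be added to
\eqref{eq:D} beyond its consequences, even for Cohen-Macaulay modules.
The closest earlier result of this kind is due to C.~Berkesch,
D.~Erman, M.~Kummini and S.~Sam \cite[Theorem 1.1]{BEKS}: if no
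condition is put on the annihilator, then every positive sequence
occurs up to a multiple. Their proof uses pure resolutions with
unbounded gaps between the degrees, so it does not apply when $a$ is
fixed.

For ideals there is a converse without multiples. Away from the
boundary of the cone given by \eqref{eq:D}, almost all integral points
come from ideals of initial degree $a$ and of any prescribed
codimension, see \ref{5.2}. For $p=3$ we determine the occurring
sequences exactly, see \ref{5.4}. In particular a perfect ideal of
codimension three and type $t$ can have $(t+1)a+1$ generators for all
$a \geq 2$ and $t \geq 1$. As an upper bound this number is not new:
it comes from H.~Schoutens' estimate \cite{Sch} for Cohen-Macaulay
ideals of height two, read in $R/fR$, and for $t=1$ it is
\cite[Corollary 4.5]{Sc}.

Section 2 contains the inequalities. In Section 3 we construct
multigraded modules with prescribed ranks in which syzygies of
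different orders never share a multidegree. In Section 4 a nilpotent
operator is put on sums of such modules, and this proves the converse.
Section 5 deals with ideals.

\section{Koszul homology and ranks of syzygies}

All modules are finitely generated and graded. We use \cite{BH} for the
standard facts, and we omit shifts where they play no role. Write
$L(M)$ for the length, $\mu(M)$ for the number of generators, and
$$
b_i(M) = \dim_K \Tor_i^R(K,M), \qquad
\rho_i(M) = b_i(M)-b_{i+1}(M)+b_{i+2}(M)-\ldots .
$$
Then $\rho_i(M)$ is the rank of the $i$-th syzygy module. For a
torsion module $M \neq 0$ it is positive for $1 \leq i \leq \pd M$ and
zero otherwise.

In this section $M \neq 0$ is a module with $\codim M \geq 2$ and
$\pd M = p$, and $f \neq 0$ is a form of degree $a$ with $fM=0$. Choose
coordinates $x,y_1,\ldots,y_{r-1}$ such that $f$ is, up to a scalar,
monic in $x$. Then $M$ is finite over $A = K[y_1,\ldots,y_{r-1}]$. Let
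$\gamma_i$ be the rank of the $i$-th syzygy module of $M$ over $A$,
and put
$$
T_i = H_i(y_1,\ldots,y_{r-1};M) \simeq \Tor_i^A(K,M).
$$

\begin{lemma} \label{2.1}
One has $\gamma_i>0$ for $0<i<p$ and $\gamma_i=0$ otherwise. The module
$T_{i-1}$ is annihilated by $x^a$, has length $\gamma_{i-1}+\gamma_i$,
and has $\rho_i(M)$ minimal generators over $K[x]$. In particular
\begin{equation} \label{eq:E}
\rho_i(M) \leq \gamma_{i-1}+\gamma_i \leq a\rho_i(M).
\end{equation}
\end{lemma}

\begin{proof}
Since $\dim M \leq r-2$, the $A$-module $M$ is torsion. Its projective
dimension is $p-1$ by the Auslander-Buchsbaum formula. This gives the
claims about $\gamma_i$ and about the length. Both $f$ and the $y_k$
annihilate $T_i$, hence so does $x^a$. There are exact sequences
$$
0 \to T_i/xT_i \to \Tor_i^R(K,M) \to 0:_{T_{i-1}} x \to 0 .
$$
The kernel and the cokernel of $x$ on $T_{i-1}$ have the same length.
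So $b_i(M) = \mu(T_i)+\mu(T_{i-1})$, and taking alternating sums gives
$\rho_i(M)=\mu(T_{i-1})$.
\end{proof}

\begin{theorem} \label{2.2}
Let $\yy$ be $r-2$ independent linear forms such that $M/\yy M$ has
finite length and $f \notin \yy R$, for instance general ones. Put
$h_i = \mu(H_i(\yy;M))$ and $\rho_i=\rho_i(M)$. Then for all
$i \geq 0$ and $k \geq 1$
\begin{itemize}
\item[(a)] $h_i \leq \rho_{i+1} \leq h_i + a h_{i-1}$, and
\item[(b)] $h_i \leq a\rho_{i+2}-\rho_{i+3}+a\rho_{i+4}-\rho_{i+5}
+\ldots+a\rho_{i+2k}$.
\end{itemize}
\end{theorem}

\begin{proof}
The coordinates can be chosen with $\yy = y_2,\ldots,y_{r-1}$. The
modules $H_i = H_i(\yy;M)$ have finite length, and there are exact
sequences of $K[x]$-modules
$$
0 \to H_i/y_1H_i \to T_i \to 0:_{H_{i-1}} y_1 \to 0 .
$$
By \ref{2.1} and induction on $i$ they show that
$$
L(H_i/y_1H_i) = L(0:_{H_i}y_1) = \gamma_{i+1}.
$$
As $H_i/y_1H_i$ is a $K[x]/(x^a)$-module with $h_i$ generators, we get
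$h_i \leq \gamma_{i+1} \leq ah_i$. Since $K[x]$ is a principal ideal
domain, the same sequence gives $h_i \leq \mu(T_i) \leq h_i+\gamma_i$.
This proves (a). By \eqref{eq:E},
$$
\gamma_{i+1} \leq a\rho_{i+2}-\gamma_{i+2}
\leq a\rho_{i+2}-\rho_{i+3}+\gamma_{i+3}.
$$
Iteration proves (b).
\end{proof}

For $M=R/I$ and $i=1$ the upper bound in (a) is \eqref{eq:S}. Next we
eliminate the $\gamma_i$ from \eqref{eq:E}.

\begin{definition} \label{2.3}
A sequence $\rho_1,\ldots,\rho_p$, $p \geq 2$, of positive rational
numbers is called \emph{$a$-admissible} if it satisfies all the
inequalities \eqref{eq:D}, strictly whenever $i \geq 3$ or
$j \leq p-2$.
\end{definition}

\begin{lemma} \label{2.4}
A positive rational sequence $\rho_1,\ldots,\rho_p$ is $a$-admissible
if and only if there are rational numbers $\gamma_k$, positive for
$0<k<p$ and zero otherwise, such that
$\rho_k \leq \gamma_{k-1}+\gamma_k \leq a\rho_k$ for all $k$. In
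particular $\rho_1(M),\ldots,\rho_p(M)$ is $a$-admissible.
\end{lemma}

\begin{proof}
Given the $\gamma_k$, the left side of \eqref{eq:D} is at most
$\gamma_{i-1}+\gamma_i+\ldots+\gamma_j$, while the right side is at
least $\gamma_{i-2}+\gamma_{i-1}+\ldots+\gamma_{j+1}$. So the sequence
is admissible.

For the converse consider the following intervals of $\mathbb Q$:
$$
U_0=U_p=\{0\}, \quad U_k = (-1)^k(0,\infty) \ \ (0<k<p), \quad
D_k = (-1)^k[\rho_k,a\rho_k].
$$
We look for $u_k=(-1)^k\gamma_k \in U_k$ with $u_k-u_{k-1} \in D_k$.
Put $U_{s,t} = U_s+D_{s+1}+\ldots+D_t$. It suffices that $U_{s,t}$
meets $U_t$ for all $s<t$. Indeed, adding an interval commutes with
non-empty finite intersections of intervals, and finitely many
intervals that meet pairwise have a common point. So, by induction on
$t$, the values of $u_t$ allowed by the conditions of index at most $t$
form the non-empty set $\bigcap_{s \leq t} U_{s,t}$.

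Hence for each pair $s<t$ we have to solve the single equation
$$
w_{s+1}-w_{s+2}+\ldots \pm w_t = \gamma_s \pm \gamma_t,
\qquad w_k \in [\rho_k,a\rho_k],
$$
with $\gamma_s,\gamma_t$ positive or zero as prescribed. For
$(s,t)=(0,p)$ this is possible by the two inequalities \eqref{eq:D}
with $i \leq 2$ and $j \geq p-1$. Let $(s,t) \neq (0,p)$. If $t-s$ is
odd, or if $t=p$, the left side has to be made positive. This is
trivial for $t=s+1$, and otherwise it is the strict inequality for
$i=s+2$ and $j \in \{t-1,t\}$. If $t-s$ is even and $s=0$, the left
side has to be made negative. This is the strict inequality for
$(i,j)=(1,t-1)$. In the remaining case $\gamma_s-\gamma_t$ is
arbitrary.
\end{proof}

\section{The separated modules}

In this section $A=K[y_1,\ldots,y_n]$, $n \geq 1$, carries its
$\mathbb Z^n$-grading, and $\mathbb Z^n$ is ordered componentwise. Let
$P \neq 0$ be a $\mathbb Z^n$-graded module of finite length. Its
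minimal free resolution $F$ can be written as
\begin{equation} \label{eq:F}
F_i = \bigoplus_{\bb} V_{i,\bb} \otimes_K y^{\bb}A
\ \subset\ V_i \otimes_K K[y_1^{\pm 1},\ldots,y_n^{\pm 1}],
\end{equation}
where $V_{i,\bb} \simeq \Tor_i^A(K,P)_{\bb}$ and
$V_i = \bigoplus_{\bb} V_{i,\bb}$. The differential is
$\partial \otimes 1$ for a $K$-linear map $\partial$ that sends
$V_{i,\bb}$ into $\bigoplus_{\bb'<\bb} V_{i-1,\bb'}$. The component of
$F$ of degree $\bb$ is the complex
$V_{\leq \bb} = \bigoplus_{\bb' \leq \bb} V_{\bullet,\bb'}$.

\begin{definition} \label{3.1}
The module $P$ is called \emph{separated} if for every $\bb$ there is
at most one $i$ with $V_{i,\bb} \neq 0$.
\end{definition}

We shall build separated modules by replacing the chain of ideals
$(y_n^k)$ by the following chain of modules in two variables. The
quotients $B_0/B_k$ have pure bigraded resolutions, of the kind studied
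in \cite{BF}. What matters here is that the $B_k$ are nested.

\begin{lemma} \label{3.2}
Let $Q=K[u,v]$ and $q \geq 1$. There are $\mathbb Z^2$-graded
$Q$-modules $B_0 \supset B_1 \supset \ldots$, with quotients of finite
length, whose minimal resolutions with respect to the total degree are
$$
0 \to Q(-k-q)^k \to Q(-k)^{q+k} \to B_k \to 0 .
$$
\end{lemma}

\begin{proof}
Let $B_0$ be free with basis $e_{0,i}$ of degree $(i,-i)$,
$1 \leq i \leq q$. For $k \geq 1$ let $B_k$ be generated by
$$
e_{k,i} = v\,e_{k-1,i} + \lambda_k u\, e_{k-1,i-1},
\qquad 1 \leq i \leq q+k,
$$
where $0 \neq \lambda_k \in K$ and undefined terms are zero. The degree
of $e_{k,i}$ is $(i,k-i)$. After inverting $v$ these equations can be
solved for the $e_{k-1,i}$ in increasing order of $i$, and after
inverting $u$ in decreasing order. So $B_{k-1}/B_k$ has finite length.

Let $\bar e_{k,i} \in K^q$ be the value at $u=v=1$. We choose the
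$\lambda_k$ successively such that any $q$ consecutive vectors among
$\bar e_{k,1},\ldots,\bar e_{k,q+k}$ are independent. This is possible.
Namely, $\det(\bar e_{k,s},\ldots,\bar e_{k,s+q-1})$ is a polynomial in
$\lambda_k$. By induction its constant term is non-zero for $s \leq k$,
and its coefficient of $\lambda_k^q$ is non-zero for $s \geq 2$.

A bihomogeneous relation of total degree $k+m$ between the $e_{k,i}$
involves at most $m+1$ consecutive ones. Hence $m \geq q$. The
relations form a free module of rank $k$, with basis in total degrees
$k+m_1,\ldots,k+m_k$, say. As $B_0/B_k$ has finite length, the
polynomial $q-(q+k)\tau^k+\sum_l \tau^{k+m_l}$ has a double zero at
$\tau=1$. So $\sum m_l = qk$, and all $m_l$ are equal to $q$.
\end{proof}

The next result is a multigraded sharpening of the Cohen-Macaulay case
of \cite[Theorem 1.1]{BEKS}. The reduction to the unit vectors by a
limit is taken from there.

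\begin{theorem} \label{3.3}
For any positive rational numbers $\gamma_1,\ldots,\gamma_n$ there are
a separated $A$-module $P$ and $N>0$ such that $\rho_i(P)=N\gamma_i$
for $1 \leq i \leq n$.
\end{theorem}

\begin{proof}
Let $\mathcal C_n$ be the set of positive rational multiples of the
vectors $\rho(P)=(\rho_1(P),\ldots,\rho_n(P))$, $P$ separated. A direct
sum of separated modules is separated once the summands are shifted far
apart. So $\mathcal C_n$ is closed under addition. It is enough to show
that its closure contains the unit vectors. For then
$(\gamma_1,\ldots,\gamma_n)$ is a positive rational combination of $n$
elements of $\mathcal C_n$ close to them. For $n=1$ take $P=K$.

For the inductive step let $P$ be separated over $A=A'[y_n]$, where
$A'=K[y_1,\ldots,y_{n-1}]$. Write $\bb=(\bb',k)$. After a shift we have
$0 \leq k \leq \ell$ for all $\bb$ occurring in \eqref{eq:F}. Take the
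modules of \ref{3.2} for some $q>\ell$ and put
$$
F'_i = \bigoplus_{(\bb',k)} V_{i,(\bb',k)} \otimes_K y^{\bb'}A'
\otimes_K B_k .
$$
Since the $B_k$ decrease, $\partial$ makes $F'$ a complex of
$\mathbb Z^{n+1}$-graded $A'[u,v]$-modules.

Let $G^m$ be the component of $F$ of degree $m$ in $y_n$. It resolves
an $A'$-module of finite length. Moreover $G^{\ell}$ is exact, since it
is isomorphic to $G^m$ for all $m \geq \ell$. Filter $F'$ by the
subcomplexes in which $B_k$ is replaced by $B_{\max\{k,m\}}$,
$0 \leq m \leq \ell$. The factors are
$$
G^m \otimes_K B_m/B_{m+1} \quad (0 \leq m<\ell) \qquad \text{and}
\qquad G^{\ell} \otimes_K B_{\ell}.
$$
Therefore $F'$ is acyclic and $P'=H_0(F')$ has finite length. Over
$A'[u,v]$ there is a spectral sequence
$$
E^1_{ij} = \Tor_j(K,F'_i) = \bigoplus_{(\bb',k)} V_{i,(\bb',k)}
\otimes_K \Tor_j^Q(K,B_k) \ \Rightarrow\ \Tor_{i+j}(K,P').
$$
The displayed summand lives in multidegrees $(\bb',c_1,c_2)$ with
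$c_1+c_2=k+jq$. Because $0 \leq k<q$, the multidegree determines $k$
and $j$. It then determines $i$, as $P$ is separated. So the spectral
sequence degenerates, $P'$ is separated, and
$$
b_i(P') = q\,b_i(P)+w_i+w_{i-1}, \qquad
w_i = \sum_{(\bb',k)} k \dim_K V_{i,(\bb',k)} .
$$
Thus $\rho(P')/q$ tends to $(\rho(P),0)$ for $q \to \infty$. By
induction the closure of $\mathcal C_{n+1}$ contains the first $n$ unit
vectors. Dualizing the resolution of a separated module gives a
separated module with the reversed vector of ranks. This provides the
last unit vector.
\end{proof}

\section{Modules with prescribed ranks}

\begin{theorem} \label{4.1}
Let $f \in R$ be any non-zero form of degree $a \geq 1$, and let
$2 \leq c \leq p \leq r$. For positive rational numbers
$\rho_1,\ldots,\rho_p$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] The sequence $\rho_1,\ldots,\rho_p$ is $a$-admissible.
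\item[(b)] There are $N>0$ and a graded $R$-module $M$ with $fM=0$,
$\codim M=c$ and $\pd M=p$, such that $\rho_i(M)=N\rho_i$ for
$1 \leq i \leq p$.
\end{itemize}
\end{theorem}

The proof needs two lemmas. For a finite extension $K'$ of $K$, a
module over $R \otimes_K K'$ is an $R$-module of the same dimension,
whose Betti numbers are multiplied by $[K':K]$. So in this section we
may assume that $K$ contains a root $\omega$ of the $a$-th cyclotomic
polynomial. This polynomial divides the Gaussian binomial coefficients
$\binom{a}{k}_q$, $0<k<a$, in $\mathbb Z[q]$. In every characteristic
the $q$-binomial theorem therefore gives the known identity
\begin{equation} \label{eq:q}
(X_1+\ldots+X_m)^a = X_1^a+\ldots+X_m^a
\end{equation}
for linear operators with $X_tX_s=\omega X_sX_t$ for $s<t$. Below,
$1_s$ denotes the $s$-th unit vector.

The first lemma uses the relabeling of multidegrees familiar from
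monomial resolutions, see e.g.\ \cite{GPW}.

\begin{lemma} \label{4.2}
Let $P$ be a separated module over $A=K[y_1,\ldots,y_n]$ and let
$Z \subseteq \{0,\ldots,n\}$. There are $N>0$ and a graded
$A[x]$-module $M$ of finite length with $x^aM=0$ and
$$
\rho_{i+1}(M) = \begin{cases} N\,b_i(P)/a & \text{for } i \in Z,\\
N\,b_i(P) & \text{for } i \notin Z. \end{cases}
$$
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:F}. Let $\bb^1,\ldots,\bb^m$ be the
distinct multidegrees with $V_{i,\bb} \neq 0$ for some $i \in Z$. For
$\eps \in \{0,\ldots,a-1\}^m$ and $1 \leq l \leq n$ define a strictly
increasing function on $\mathbb Z$ by
$$
\psi^{\eps}_l(k) = (am+1)k - \sum_{s \,:\, (\bb^s)_l \neq k} \eps_s .
$$
Let $\psi^{\eps}$ act on $\mathbb Z^n$ componentwise, and put
$$
F^{\eps}_i = \bigoplus_{\bb} V_{i,\bb} \otimes_K y^{\psi^{\eps}(\bb)}A,
$$
with differential $\partial \otimes 1$. The component of $F^{\eps}$ of
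degree $\mathbf c$ is $V_{\leq \bb}$, where $\bb$ is the largest vector
with $\psi^{\eps}(\bb) \leq \mathbf c$. Each $\bb$ arises from finitely
many $\mathbf c$. Hence $F^{\eps}$ is the minimal free resolution of a
module of finite length.

For $\eps_s<a-1$ there is an inclusion of complexes
$F^{\eps} \subseteq F^{\eps+1_s}$. In the natural bases it multiplies
the summand of index $\bb$ by the product of those $y_l$ for which
$(\bb)_l \neq (\bb^s)_l$. Modulo $(y_1,\ldots,y_n)$ it is therefore the
identity for $\bb=\bb^s$ and zero for all other $\bb$.

Now pass to total degrees and let
$\widetilde F = \bigoplus_{\eps} F^{\eps}(-\eps_1-\ldots-\eps_m)$.
Define $X_s$ on $F^{\eps}$ as $\omega^{\eps_1+\ldots+\eps_{s-1}}$ times
the above inclusion if $\eps_s<a-1$, and as zero otherwise. These are
chain maps of degree one with $X_s^a=0$ and $X_tX_s=\omega X_sX_t$ for
$s<t$. Let $x$ act on $M=H_0(\widetilde F)$ by $X_1+\ldots+X_m$. Then
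$x^aM=0$ by \eqref{eq:q}. The module
$$
T_i=\Tor_i^A(K,M) = K \otimes_A \widetilde F_i =
\bigoplus_{\bb} V_{i,\bb} \otimes_K K^{a^m}
$$
has length $a^m b_i(P)$. On the summand of index $\bb^s$ the element
$x$ acts as $X_s$, that is, with Jordan blocks of size $a$ only. On the
other summands it acts as zero. Since $P$ is separated, $T_i$ is free
over $K[x]/(x^a)$ for $i \in Z$, and $xT_i=0$ for $i \notin Z$. The
claim follows from \ref{2.1}, with $N=a^m$.
\end{proof}

The second lemma replaces $x^a$ by an arbitrary form. The matrix root
of $f$ in its proof is the generalized Clifford construction of
\cite{BaH} and \cite{HUB}. It serves here in the way Ulrich sheaves
serve in \cite{ES} to transfer cohomology tables.

\begin{lemma} \label{4.3}
Let $M_0$ be a graded module over $R_0=K[z,y_1,\ldots,y_{r-1}]$ with
$z^aM_0=0$. There is a graded $R$-module $M$ with $fM=0$ whose graded
Betti numbers are a fixed positive multiple of those of $M_0$. In
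particular $\dim M=\dim M_0$.
\end{lemma}

\begin{proof}
Write $R=K[x,y_1,\ldots,y_{r-1}]$ with $f$ monic in $x$, and write
$f=\sum_{s=1}^m l_{s,0} \cdots l_{s,a-1}$ with linear forms $l_{s,k}$.
Let $E$ be the free $R$-module with basis $e_{\eps}$,
$\eps \in (\mathbb Z/a)^m$, in degree zero. Put
$$
X_s e_{\eps} = \omega^{\eps_1+\ldots+\eps_{s-1}}\, l_{s,\eps_s}\,
e_{\eps+1_s}.
$$
By \eqref{eq:q} the matrix of linear forms $C=\sum X_s$ satisfies
$C^a=f \cdot \mathrm{id}$. Make $E$ an $R_0$-module by letting $z$ act
as $C$. Then $z^a,y_1,\ldots,y_{r-1}$ is an $E$-regular sequence with a
finite dimensional quotient. So $E$ is finite and free over $R_0$.

Put $M=M_0 \otimes_{R_0} E$. On it $f$ acts as $z^a$, hence as zero.
The minimal resolution of $M_0$, tensored with $E$, is a graded
$R$-free resolution of $M$. It is minimal since the entries of $C$ are
linear. Thus the graded Betti numbers, and with them the Hilbert
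series, are multiplied by $a^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
By \ref{2.4} condition (b) implies (a). Assume (a) and choose the
$\gamma_i$ as in \ref{2.4}. Then
$\rho_i=\theta_i(\gamma_{i-1}+\gamma_i)$ for a rational point $\theta$
of the cube $[1/a,1]^p$.

First let $c=p$. By \ref{3.3} there is a separated module $P$ over
$K[y_1,\ldots,y_{p-1}]$ whose Betti numbers $b_{i-1}(P)$ are
proportional to the $\gamma_{i-1}+\gamma_i$. If $\theta$ is a vertex of
the cube, \ref{4.2} gives a module of finite length in $p$ variables,
annihilated by $x^a$, with ranks proportional to the $\rho_i$. In
general $\theta$ is a rational convex combination of the vertices, and
we take a direct sum of suitably many copies of these modules. Adjoin
$r-p$ variables and apply \ref{4.3}. The result is a Cohen-Macaulay
module as required.

Now let $c<p$. Put $\gamma'_i=\gamma_i/2$ for $i<c$ and $\gamma'_i=0$
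for $i \geq c$, and put $\gamma''=\gamma-\gamma'$. By the first case
the sequences $\theta_i(\gamma'_{i-1}+\gamma'_i)$ and
$\theta_i(\gamma''_{i-1}+\gamma''_i)$ belong, up to multiples, to
Cohen-Macaulay modules of codimension $c$ and $p$ annihilated by $f$. A
direct sum of suitably many copies of the two satisfies (b).
\end{proof}

\section{Generators and syzygies of ideals}

For $M=R/I$ one has $\rho_1=1$ and $\rho_2=\mu(I)-1$. So \ref{2.2}
has the following consequence.

\begin{corollary} \label{5.1}
Let $I$ be a homogeneous ideal with $\codim I \geq 2$. Put $a=a(I)$ and
$\rho_i=\rho_i(R/I)$. Then
$$
\mu(I) \leq a+1+\min_{k \geq 1}
\{a\rho_3-\rho_4+a\rho_5-\rho_6+\ldots+a\rho_{2k+1}\}
\leq a+1+a\rho_3 .
$$
\end{corollary}

Let $a \geq 2$ and $p \geq 3$. Denote by
$\Delta \subset \mathbb R^{p-1}$ the cone of all non-negative vectors
$(\rho_2,\ldots,\rho_p)$ that satisfy \eqref{eq:D} with $\rho_1=0$. The
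ranks of an ideal of initial degree $a$ satisfy the same inequalities
up to an error of at most $a$. Note that a sequence $(1,2,\ldots,2,1)$
of any length at least two is $1$-admissible by \ref{2.4}. So it
satisfies \eqref{eq:D} strictly for $a \geq 2$, and $\Delta$ has
interior points.

\begin{theorem} \label{5.2}
Let $a \geq 2$, $3 \leq p \leq r$ and $2 \leq c \leq p$. Let $\Gamma$
be a closed cone such that $\Gamma \setminus \{0\}$ lies in the
interior of $\Delta$. Then all but finitely many integral points of
$\Gamma$ are equal to $(\rho_2(R/I),\ldots,\rho_p(R/I))$ for a
homogeneous ideal $I$ with $a(I)=a$, $\codim I=c$ and $\pd R/I=p$.
\end{theorem}

Since $(a,1,0,\ldots,0) \in \Delta$, the coefficient of $\rho_3$ in
\ref{5.1} cannot be lowered for perfect ideals of any codimension
$c \geq 3$.

For the proof we may assume $r=p$ and write $R=A[x]$ with
$A=K[y_1,\ldots,y_{p-1}]$. Put $S=R/(x^a)$ and $e=\max\{c-2,1\}$. For a
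torsion module $M$ let
$$
\rho_M = \sum_{i \geq 0} \rho_{i+1}(M)\tau^i
= (1+\tau)^{-1}\sum_{i \geq 0} b_i(M)\tau^i .
$$
Now let $M \neq 0$ be an $S$-module of finite length, and let $G \to M$
be a surjection from a free $S$-module. The rank $g'$ of
$\Tor_1^R(K,G) \to \Tor_1^R(K,M)$ does not depend on this choice, as
any two such surjections factor through each other. It is at most
$g=\mu(M)$. The polynomial
$$
\Lambda(M) = \rho_M - g - g'\tau + g\tau(1+\tau)^e
$$
has degree less than $p$ and no constant term. It is additive on direct
sums.

\begin{lemma} \label{5.3}
There is an ideal $I$ with $a(I)=a$, $\codim I=c$, $\pd R/I=p$ and
$\rho_{R/I}=(1+\tau)^e+\Lambda(M)$.
\end{lemma}

\begin{proof}
After a shift the minimal generators of $M$ have degrees
$d_1,\ldots,d_g \geq 0$. Put $d_0=0$, take $N \gg 0$, and let
$m_k=y_1^{Nk+d_k}y_2^{N(g-k)}$ for $0 \leq k \leq g$. Define
$J' \subset A$ and $D$ by
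$$
\begin{array}{lll}
J'=(m_0,\ldots,m_g,y_3^{Ng},\ldots,y_{c-1}^{Ng}), & D=Ng, &
\text{if } c \geq 3,\\[2pt]
J'=y_1(m_0,\ldots,m_g), & D=Ng+1, & \text{if } c=2.
\end{array}
$$
Then $J=(x^a)+J'R$ has codimension $c$, and
$\rho_{R/J}=(1+\tau)^e(1+g\tau)$. All relations of $J'$ have degree at
least $D+N$. So the minimal $S$-free cover
$G \to J/(x^a)=J' \otimes_A S$ is bijective in degrees less than $D+N$,
and so is the induced map on $\Tor^R(K,-)$. On the other hand $M(-D)$
and all $\Tor_i^R(K,M(-D))$ vanish in degrees at least $D+N$.

For $1 \leq k \leq g$ send the basis element of $G$ belonging to $m_k$
to the $k$-th generator of $M(-D)$, and send the other basis elements
to zero. This induces a surjection $J \to J/(x^a) \to M(-D)$. Let $I$
be its kernel. Then $x^a \in I \subset J$, and $J/I \neq 0$ has finite
length. Hence $a(I)=a$, $\codim I=c$ and $\pd R/I=p$.

As $x^a$ is a minimal generator of $J$, the map $J \to J/(x^a)$ is
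surjective on $\Tor^R(K,-)$. By the above, $\Tor_i^R(K,J)$ and
$\Tor_i^R(K,G)$ therefore have the same image in $\Tor_i^R(K,M(-D))$.
Its dimension is $g$ for $i=0$, $g'$ for $i=1$, and zero for
$i \geq 2$. The long exact sequence of
$0 \to M(-D) \to R/I \to R/J \to 0$ now gives
$\rho_{R/I}=\rho_{R/J}+\rho_M-g-g'\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5.2}]
Identify $\Lambda(M)$ with its vector of coefficients in
$\mathbb Z^{p-1}$, and let $\Sigma$ be the semigroup of all these
vectors.

First we show that the closed cone generated by $\Sigma$ contains
$\Delta$. Let $\delta \in \Delta$. Adding small multiples of
$(1,2,\ldots,2,1)$ shows that $(0,\delta)$ is a limit of admissible
sequences. By \ref{4.1} it is a limit of vectors $\rho(M_k)/N_k$, where
the $M_k$ are $S$-modules of finite length. Since
$g' \leq g=\rho_1(M_k)$ and $\rho_1(M_k)/N_k \to 0$, it follows that
$\Lambda(M_k)/N_k \to \delta$.

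Next we show that $\Sigma$ generates the group $\mathbb Z^{p-1}$. For
$0 \leq k<p$ consider the $S$-module
$W_k=R/(\mm^2+(y_1,\ldots,y_k))$, where $\mm$ is the homogeneous
maximal ideal. With $\sigma=1+\tau$, the formula of Eliahou and
Kervaire \cite{EK} for stable ideals gives
$$
\rho_{W_k} = \sigma^{p-1}
+(\sigma-1)\sum_{j=k+2}^{p}(j-k-1)\sigma^{j-2}.
$$
The lowest term in $\sigma$ is $\pm\sigma^k$. So these polynomials form
a $\mathbb Z$-basis of the polynomials of degree less than $p$. All
$W_k$ have $g=1$ and the same $g'$, namely $1$ for $a=2$ and $0$ for
$a>2$. Hence $\Lambda(W_k)$ is the image of $\rho_{W_k}$ under the
linear map
$$
h \mapsto h-h(0)\bigl(1+g'\tau-\tau(1+\tau)^e\bigr).
$$
This map is a projection onto the polynomials without constant term,
which proves the assertion.

By compactness there are now $s_1,\ldots,s_m \in \Sigma$ that generate
$\mathbb Z^{p-1}$ as a group and span a cone $C$ containing
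$\Gamma \setminus \{0\}$ in its interior. Every integral point of $C$
is the sum of an element of $\sum \mathbb N s_i$ and an element of a
fixed finite set. So $\Sigma$ contains all integral points of $w+C$,
where $w$ is a large multiple of $\sum s_i$. The part of $\Gamma$
outside any translate of $C$ is bounded. Thus \ref{5.3} finishes the
proof.
\end{proof}

For $p=3$ the answer is exact. This case covers all subschemes of
$\mathbb P^3$ of codimension at least two to which Dubreil's theorem
does not apply.

\begin{theorem} \label{5.4}
Let $r \geq 3$, $a \geq 2$ and $m,t \geq 1$.
\begin{itemize}
\item[(a)] There is a homogeneous ideal $I$ with $\codim I \geq 2$ and
$a(I)=a$, such that $R/I$ has the Betti numbers $1,m+1,m+t,t$, if and
only if
$$
m \leq a(t+1) \quad \text{and} \quad t \leq a(m-1).
$$
\item[(b)] It can be chosen perfect of codimension three if and only
if, in addition, either $t=1$ and $m$ is even, or $t \geq 2$ and
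$m \geq 3$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply \ref{2.1} to $R/I$ and a form of least degree in $I$. Then
$T_0=K[x]/(x^a)$, so $\gamma_1=a$. Now \eqref{eq:E} reads
$m \leq a+\gamma_2 \leq am$ and $t \leq \gamma_2 \leq at$. This gives
the two inequalities. A Gorenstein ideal of codimension three has an
odd number of generators, see \cite{BE}, and a complete intersection
has type one. So the conditions are necessary.

For the converse let $R=K[x,y,z]$, with homogeneous maximal ideal
$\mm$. Let $f$ be a form of degree $a$ and $S=R/(f)$. If
$\bar I \subset S$ is an ideal generated in degrees greater than $a$,
then its preimage $I$ satisfies $a(I)=a$, $\mu(I)=\mu(\bar I)+1$ and
$b_3(R/I)=b_2(\bar I)$, with Betti numbers taken over $R$.

\emph{Step 1: Bourbaki sequences.} This step is valid for $a=1$ too.
Take $f=l_1 \cdots l_a$ with pairwise independent linear forms
$l_i \in K[x,y]$. Let $p_i$ be the smooth point $l_i=z=0$ of the curve
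$X=\Proj S$. For $d \in \mathbb Z^a$ let $G(d)$ be the module of
twisted global sections of $\mathcal O_X(-\sum d_ip_i)$. It has depth
two, and adding a constant vector to $d$ only shifts it. For
$d \geq 0$ it is the ideal
$$
\bigcap_i (l_i,z^{d_i})/(f) = \bigoplus_{j \geq 0} z^j
\Bigl(\prod_{d_i>j} l_i\Bigr) K[x,y]/(f).
$$
Hence $b_0(G(d))=b_1(G(d))$ is the number of distinct entries of $d$.

Let $t+1 \leq m \leq a(t+1)$. Write $m=k_0+\ldots+k_t$ with
$k_0 \geq \ldots \geq k_t \geq k_0-1$, so that $1 \leq k_j \leq a$.
Choose $d^j \in \mathbb N^a$ with exactly $k_j$ distinct entries. Put
$G=\bigoplus_j G(d^j)$ and $d=\sum_j d^j$. For $N \gg 0$ the bundle
$\widetilde G(N)$ of rank $t+1$ on the curve $X$ is globally generated.
So $t$ general sections are independent at every point. Computing the
quotient by determinants, we get an exact sequence
$$
0 \to S(-N)^t \to G \to G(d)(tN),
$$
whose last map is surjective on sheaves. Regard $G(d)$ as an ideal of
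$S$ or, if $d$ is constant, as a shift of $S$ itself. Up to a shift the
image of $G$ is an ideal $\bar I$ of positive height generated in large
degrees. It is $\mm$-primary if $d$ is constant. For $N \gg 0$ the
mapping cone is minimal, so $\bar I$ has the Betti numbers $m,m+t,t$.
Thus $I$ realizes the pair $(m,t)$.

We claim that $d$ can be made constant, unless $m=t+2$, or $t=1$ and
$m$ is odd. For this $d^1+\ldots+d^t$ needs to have exactly $k_0$
distinct entries, and then $d^0$ is its difference from a large
constant vector. Put $d^j_i=\min\{i,k_j\}$ for $j \geq 1$. This works
if $k_0=k_1$. Otherwise $k_1=\ldots=k_t=k$ and $k_0=k+1$, where
$k \geq 2$ and $t \geq 2$ outside the excluded cases. Then change $d^1$
to $d^1_i=\max\{2,\min\{i,k+1\}\}$. The sum now increases strictly up
to $i=k+1$ and is constant from there on. This proves the claim.

\emph{Step 2: Linkage.} Let $I$ be an $\mm$-primary ideal of type $t'$.
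Let $f \in I$ be any non-zero form of degree $a$, and put
$\bar I=I/(f)$ and $\nu=\mu(\bar I)$. Choose an $S$-regular sequence
$g,h \in \mm\bar I$ of degree $N \gg 0$, and let
$\bar I^*=(g,h):\bar I$. By \cite{PS}, the modules $\bar I/(g,h)$ and
$\bar I^*/(g,h)$ are shifts of the canonical modules of $S/\bar I^*$
and $S/\bar I$. The first has $\nu$ generators. The second has $t'$
generators, of degrees $2N+a-3-s>N$, where $s$ runs through the socle
degrees of $R/I$. So $\mu(\bar I^*)=t'+2$, and the $\mm$-primary ideal
$I^*$ realizes $(t'+2,\nu)$ with initial degree $a$.

Now let $(m,t)$ be as in (b). If $t=1$, $m=t+1$ or $m \geq t+3$, use
Step 1. The other cases are as follows.
\begin{itemize}
\item[--] If $t=m$, or if $m=3$ and $t$ is odd, then Step 1 realizes
$(t-1,m-2)$ by an $\mm$-primary ideal $I$ of initial degree $a-1$.
Apply Step 2 with $f \in \mm I$, so that $\nu=t$.
\item[--] In the remaining cases with $t>m$, Step 1 realizes $(t,m-2)$
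by an $\mm$-primary ideal of initial degree $a$. Apply Step 2 to it.
\item[--] If $m=t+2$ and $t \geq 3$, apply Step 2 to the ideal found
for $(t,t)$.
\item[--] For $(m,t)=(4,2)$ take $(x^a,y^a,z^a,x^{a-1}y,x^{a-1}z)$.
\end{itemize}
This proves (b).

\emph{Step 3: The remaining pairs in} (a). Those with $t=1$ are covered
by Step 1. Let $m=2$ and $t \leq a$. In the notation of Step 1 take
$d \in \mathbb N^a$ with $t$ distinct entries. Two general elements of
$G(d)$ of degree $N \gg 0$ generate its sheaf. So the ideal $\bar I$
they generate has positive height and fits into an exact sequence
$$
0 \to G(-d)(-2N) \to S(-N)^2 \to \bar I \to 0 .
$$
The mapping cone is minimal and gives the Betti numbers $2,t+2,t$ for
$\bar I$, as required.
\end{proof}

For $p \geq 4$ we do not decide which small sequences, or which
sequences near the boundary of $\Delta$, belong to ideals. Nor do we
describe the possible graded Betti numbers. We close with the first
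case beyond \ref{5.4}.

\begin{example} \label{5.5}
Let $I$ be a perfect ideal of codimension four with initial degree $a$,
type $t$ and $\mu$ generators, and let $b_2=b_2(R/I)$. The ranks are
$1,\mu-1,b_2-\mu+1,t$. The inequalities \eqref{eq:D} for
$(i,j)=(2,4)$ and $(1,3)$ become
$$
\frac1a \leq \frac{b_2-\mu+2}{\mu+t-1} \leq a .
$$
Conversely, let $a \geq 2$. Restrict the middle quotient to a compact
subinterval of $(1/a,a)$, and $\mu/t$ to a compact subinterval of
$(0,\infty)$. Then by \ref{5.2} all but finitely many such triples
$(\mu,b_2,t)$ of positive integers occur.
\end{example}

\begin{thebibliography}{99}

\bibitem{BaH} {\sc J.~Backelin, J.~Herzog:} {\sl On Ulrich-modules over
hypersurface rings}, in: `Commutative Algebra', MSRI Publ. {\bf 15},
Springer-Verlag, 1989, 63--68.

\bibitem{BEKS} {\sc C.~Berkesch, D.~Erman, M.~Kummini, S.~V~Sam:}
{\sl Shapes of free resolutions over a local ring}, Math. Ann.
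{\bf 354} (2012), 939--954.

\bibitem{BF} {\sc M.~Boij, G.~Fl{\o}ystad:} {\sl The cone of Betti
diagrams of bigraded artinian modules of codimension two},
arXiv:1001.3238.

\bibitem{BH} {\sc W.~Bruns, J.~Herzog:} `Cohen-Macaulay rings',
Cambridge Univ. Press, 1993.

\bibitem{BE} {\sc D.~A.~Buchsbaum, D.~Eisenbud:} {\sl Algebra
structures for finite free resolutions, and some structure theorems for
ideals of codimension 3}, Amer. J. Math. {\bf 99} (1977), 447--485.

\bibitem{DGM} {\sc E.~D.~Davis, A.~V.~Geramita, P.~Maroscia:}
{\sl Perfect homogeneous ideals: Dubreil's theorems revisited}, Bull.
Sci. Math. (2) {\bf 108} (1984), 143--185.

\bibitem{Du} {\sc P.~Dubreil:} {\sl Sur quelques propri\'et\'es des
syst\`emes de points dans le plan et des courbes gauches
alg\'ebriques}, Bull. Soc. Math. France {\bf 61} (1933), 258--283.

\bibitem{ES} {\sc D.~Eisenbud, F.-O.~Schreyer:} {\sl Boij-S\"oderberg
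theory}, in: `Combinatorial Aspects of Commutative Algebra and
Algebraic Geometry', Abel Symp. {\bf 6}, Springer-Verlag, 2011, 35--48.

\bibitem{EK} {\sc S.~Eliahou, M.~Kervaire:} {\sl Minimal resolutions of
some monomial ideals}, J. Algebra {\bf 129} (1990), 1--25.

\bibitem{GPW} {\sc V.~Gasharov, I.~Peeva, V.~Welker:} {\sl The
lcm-lattice in monomial resolutions}, Math. Res. Lett. {\bf 6} (1999),
521--532.

\bibitem{HUB} {\sc J.~Herzog, B.~Ulrich, J.~Backelin:} {\sl Linear
maximal Cohen-Macaulay modules over strict complete intersections},
J. Pure Appl. Algebra {\bf 71} (1991), 187--202.

\bibitem{MM} {\sc H.~M.~Martin, J.~C.~Migliore:} {\sl Submodules of the
deficiency modules and an extension of Dubreil's theorem},
arXiv:alg-geom/9410027.

\bibitem{Mi} {\sc J.~C.~Migliore:} {\sl Submodules of the deficiency
module}, J. London Math. Soc. (2) {\bf 48} (1993), 396--414.

\bibitem{PS} {\sc C.~Peskine, L.~Szpiro:} {\sl Liaison des
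vari\'et\'es alg\'ebriques I}, Invent. Math. {\bf 26} (1974), 271--302.

\bibitem{Sc} {\sc P.~Schenzel:} {\sl Applications of Koszul homology to
numbers of generators and syzygies}, arXiv:alg-geom/9512008.

\bibitem{Sch} {\sc H.~Schoutens:} {\sl Absolute bounds on the number of
generators of Cohen-Macaulay ideals of height two}, Bull. Belg. Math.
Soc. Simon Stevin {\bf 13} (2006), 719--732.

\end{thebibliography}
\end{document}
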